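# The Conormal Space and the Multiplicity of an Isolated Singularity

Claude

*Autonomous unpublished manuscript*

## Introduction

The Milnor number of a function on $\mathbf C^n$ is both the intersection number of the graph of $df$ with the zero section and the multiplicity of the Jacobian ideal. The two agree because the Jacobian ideal is the ideal of the intersection. In this paper we show that the same reason accounts for Gaffney's extension of this fact to singular spaces.

On a singular space $X^d\subset\mathbf C^n$ the zero section is replaced by the conormal space $T^*(X)$, and the number to be computed is $\Gamma(df)\cdot T^*(X)$, where $\Gamma(df)$ is the graph of $df$. This number arises in the study of the Euler obstruction. Brasselet, Lê and Seade [1] expressed the Euler obstruction through the Milnor fiber of a generic linear form. Brasselet, Massey, Parameswaran and Seade [2] studied the error, or *defect*, made by using $f$ in place of the linear form. For an isolated singularity they found it to be $(-1)^d\,\Gamma(df)\cdot T^*(X)$.

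Gaffney [5, Theorem 2.9] proved that $\Gamma(df)\cdot T^*(X)$ is the multiplicity of a pair of Jacobian modules. He also expressed it as the difference of two multiplicities, one attached to $f$ and one to a generic linear form. His proof characterizes the singular points of $f$ by integral closure, deforms $f$ to a function with Morse points, and applies the multiplicity polar theorem [6] to the resulting family of modules. The last step requires checking a specialization condition and showing that two polar curves are empty. The later extension to collections of 1-forms by Gaffney and Grulha [7] also rests on the multiplicity polar theorem. A different formula for the number of Morse points, as a homological index on the Nash modification, is due to Zach [14].

The proof given here uses no deformation, no polar varieties and no form of the multiplicity polar theorem. The multiplicity of a pair $M\subset N$ is defined by blowing up a subspace of $\operatorname{Projan}\mathcal R(N)$. For Gaffney's pair, we observe that $T^*(X)$ is an affine chart of $\operatorname{Projan}\mathcal R(N)$, and that the subspace being blown up is exactly $\Gamma(df)\cap T^*(X)$. This subspace is supported at one point, so the sum defining the multiplicity reduces to one term. That term is the intersection number.

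The choice of modules is Gaffney's, and so is the use of Kleiman and Thorup's additivity formula to pass from one multiplicity to a difference of two [5, Proposition 2.5]. The closest earlier construction we know is Massey's blowup of the conormal space along the image of $df$ [11]. He used it to describe relative conormal spaces, and this work was continued by Gaffney and Rangachev [8]. Kleiman [9] points out that the definition of the multiplicity of a pair generalizes Ramanujam's formula [13] for the multiplicity of an ideal. In our situation it reduces to that formula.

Section 1 recalls the definitions and two standard facts, with their justifications. Section 2 contains the proof. Section 3 treats 1-forms and works an example.

## 1. Background on the multiplicity of a pair of modules

Throughout, $X$ is a small representative of a reduced analytic germ $(X,0)\subset(\mathbf C^n,0)$ of pure dimension $d\ge1$. Its singularities need not be isolated. A module means a coherent subsheaf of a free $\mathcal O_X$-module. A section $h$ lies in the *integral closure* $\overline M$ at $x$ if $h\circ\phi\in(\phi^*M)\mathcal O_{\mathbf C,0}$ for every analytic curve $\phi\colon(\mathbf C,0)\to(X,x)$.

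Let $N$ be a module of generic rank $g\ge1$ on every component of $X$, with generators $v_1,\dots,v_m$ and Rees algebra $\mathcal R(N)$. The space
$$P(N)=\operatorname{Projan}\mathcal R(N)\subset X\times\mathbf P^{m-1}$$
is the closure, with its reduced structure, of the projectivized row spaces of the matrix $[v_1\cdots v_m]$. These are taken over any dense open subset of $X$ where the matrix has rank $g$. Thus $P(N)$ has pure dimension $r=d+g-1$. An element $\sum a_iv_i$ of $N$ gives the section $\sum a_iT_i$ of the tautological bundle $\mathcal O_N(1)$, where the $T_i$ are the homogeneous coordinates.

For a submodule $M\subset N$, let $Z(M,N)\subset P(N)$ be the complex subspace defined by the sections coming from $M$. It has no point over $x$ if and only if $\overline M=\overline N$ at $x$ (cf. [4], [10]). We call the pair *admissible* if this holds for all $x\ne0$, that is, if $Z(M,N)$ lies over the origin.

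Given an admissible pair, blow up $P(N)$ along $Z(M,N)$. The exceptional divisor $D$ is compact. On the blowup, the sections coming from $M$ generate $\mathcal O_N(1)\otimes\mathcal O(-D)$. They define a map to $P(M)$ under which $\mathcal O_M(1)$ pulls back to this bundle. So the first Chern classes of the two tautological bundles satisfy
$$l_M=l_N-D.\tag{1}$$
The *multiplicity of the pair* at the origin, as defined by Kleiman and Thorup [10] and used in [5], is
$$e(M,N)=\sum_{j=0}^{r-1}\int D\cdot l_M^{\,r-1-j}\cdot l_N^{\,j}.\tag{2}$$

The first fact we need is the classical description of an intersection number by a blowup ([13]; [3, §§4.3, 7.1]).

**Proposition (1.1)** *In a complex manifold, let $V$ be an analytic set of pure dimension $r\ge 1$, and let $\Gamma$ be a submanifold of codimension $r$ meeting $V$ in a single point $q$. Let $D$ be the exceptional divisor of the blowup of $V$ along the complex subspace $\Gamma\cap V$. Then*
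$$\Gamma\cdot V=\int D\cdot(-D)^{r-1}.$$

**Proof.** Let $u=(u_1,\dots,u_r)$ be a submersion defining $\Gamma$ near $q$, and put $I=(u)\mathcal O_{V,q}$. Then $D=\operatorname{Proj}\bigoplus_k I^k/I^{k+1}$ and $\mathcal O(-D)|_D=\mathcal O_D(1)$. So the right side is the normalized leading coefficient of $\dim I^k/I^{k+1}$, which is the Samuel multiplicity $e(I)$. This is Samuel's definition of $\Gamma\cdot V$.

It agrees with the definition by moving $\Gamma$ and counting points. Indeed, $e(I)$ is the rank of $\mathcal O_{V,q}$ as a finite $\mathbf C\{u\}$-module [12, Theorem 14.8], and this rank is the number of points near $q$ in a general fiber of $u|_V$. ∎

The second fact is the additivity formula of Kleiman and Thorup [10, (6.7b)(i)]. It is needed only for the second equality of the main theorem. We include a proof for completeness.

**Proposition (1.2)** *If $M_0\subset M_1$ and $M_1\subset M_2$ are admissible, then so is $M_0\subset M_2$, and*
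$$e(M_0,M_2)=e(M_0,M_1)+e(M_1,M_2).$$

**Proof.** The three modules have the same integral closure off the origin, which gives the first assertion.

Blow up $P(M_2)$ along $Z(M_1,M_2)$, and then blow up the inverse image of $Z(M_0,M_1)\subset P(M_1)$. Call the result $W$. Let $E$ and $E'$ be the pullbacks to $W$ of the exceptional divisors of the pairs $(M_0,M_1)$ and $(M_1,M_2)$. On $W$ the sections coming from $M_0$ generate
$$\mathcal O_{M_1}(1)\otimes\mathcal O(-E)=\mathcal O_{M_2}(1)\otimes\mathcal O(-E-E').$$
Hence $W$ also maps to the blowup belonging to $(M_0,M_2)$, whose exceptional divisor pulls back to $E+E'$.

The maps from $W$ to the three blowups are proper. They are bimeromorphic because the three modules coincide on a dense open subset of $X$. By the projection formula, all three multiplicities can be computed on $W$. With $a=l_{M_0}$, formulas (1) and (2) give
$$\begin{aligned}
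e(M_0,M_1)&=\textstyle\int\big[(a+E)^r-a^r\big],\\
e(M_1,M_2)&=\textstyle\int\big[(a+E+E')^r-(a+E)^r\big],\\
e(M_0,M_2)&=\textstyle\int\big[(a+E+E')^r-a^r\big].
\end{aligned}$$
Here each bracket is expanded as a polynomial in $a,E,E'$. Every monomial that occurs contains one of the compact divisors $E,E'$, so it has a degree, independent of the order of its factors [3, §2.4]. The first two lines add up to the third. ∎

## 2. Isolated singularities and the conormal space

Let $X$ be closed in an open set $U\subset\mathbf C^n$, with its ideal generated by the components of $F\colon U\to\mathbf C^p$. A function on $X$ is represented by a holomorphic function $f$ on $U$. We write $\partial_i=\partial/\partial x_i$. The *Jacobian module* and the *augmented Jacobian module* are
$$JM(X)=\langle\partial_1F,\dots,\partial_nF\rangle\subset\mathcal O_X^p,$$
$$JM(X,f)=\langle(\partial_1F,\partial_1f),\dots,(\partial_nF,\partial_nf)\rangle\subset JM(X)\oplus\mathcal O_X.$$

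We use coordinates $(x,\xi)$ on the cotangent bundle $U\times\mathbf C^n$. The *conormal space* $T^*(X)$ is the closure of the conormal bundle of the smooth part of $X$, and it has pure dimension $n$. The graph $\Gamma(df)$ is the submanifold of codimension $n$ defined by the functions $\xi_i-\partial_if$.

A point $x\in X$ is a *singularity of $f$* if $(x,df(x))\in T^*(X)$. We say that $f$ has an *isolated singularity* if, after shrinking $X$, it has no singularity other than possibly $0$. The fiber of $T^*(X)$ over $0$ has dimension less than $n$, so a generic linear form has no singularity at $0$.

The following lemma carries the proof. It makes no assumption on the singularities of $f$.

**Lemma (2.1)** *Let $N=JM(X)\oplus\mathcal O_X$. Then $P(N)$ has pure dimension $n$ and contains $T^*(X)$ as an open subset on which $\mathcal O_N(1)$ is trivial. For every $f$, the subspace $Z(JM(X,f),N)$ lies in this open subset, and as complex spaces*
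$$Z(JM(X,f),N)=\Gamma(df)\cap T^*(X).$$

**Proof.** Generate $N$ by $v_i=(\partial_iF,0)$ for $1\le i\le n$, together with $w=(0,-1)$. Let $[\xi_1:\dots:\xi_n:\tau]$ be the corresponding homogeneous coordinates. The matrix of generators is
$$\begin{pmatrix}DF&0\\0&-1\end{pmatrix}.$$
At a smooth point $x$ of $X$, the rows of $DF(x)$ span the covectors vanishing on $T_xX$. So the matrix has rank $n-d+1$ there, $P(N)$ has pure dimension $n$, and $P(N)$ is the closure of
$$\{(x,[\xi:\tau])\ :\ x\in X_{\rm reg},\ \ \xi|_{T_xX}=0\}.$$
In the chart $\tau=1$ this set is the conormal bundle of $X_{\rm reg}$. Hence the part of $P(N)$ in this chart is $T^*(X)$, and the section $\tau$ trivializes $\mathcal O_N(1)$ on it.

Since $(\partial_iF,\partial_if)=v_i-(\partial_if)\,w$, the equations of $Z(JM(X,f),N)$ in $P(N)$ are
$$\xi_i-\tau\,\partial_if=0,\qquad 1\le i\le n.$$
If $\tau=0$ they force every $\xi_i$ to vanish, which is impossible in projective space. In the chart $\tau=1$ they are the equations of $\Gamma(df)$. ∎

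To state the theorem we need one more module. Following [5], let $H_{d-1}(X)\subset\mathcal O_{X,0}^p$ consist of the germs that lie in $\overline{JM(X)}$ at every point of a punctured neighborhood of $0$. Choose finitely many generators and shrink $X$. Then $H_{d-1}(X)$ becomes a sheaf containing $JM(X)$ and having the same integral closure off the origin.

**Theorem (2.2)** (Gaffney) *Let $f\colon(X,0)\to(\mathbf C,0)$ have an isolated singularity, and let $L$ be any linear form with no singularity at $0$. Then the three pairs below are admissible, and*
$$\begin{aligned}
\Gamma(df)\cdot T^*(X)&=e\big(JM(X,f),\,JM(X)\oplus\mathcal O_X\big)\\
&=e\big(JM(X,f),\,H_{d-1}(X)\oplus\mathcal O_X\big)-e\big(JM(X,L),\,H_{d-1}(X)\oplus\mathcal O_X\big).
\end{aligned}$$

**Proof.** Put $M=JM(X,f)$ and $N=JM(X)\oplus\mathcal O_X$. By Lemma 2.1, $Z(M,N)=\Gamma(df)\cap T^*(X)$. By hypothesis this space is empty or supported at $q=(0,df(0))$, so the pair is admissible. If it is empty, both sides of the first equality are zero.

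Otherwise, the divisor $D$ in (2) is the exceptional divisor of the blowup of $T^*(X)$ along $\Gamma(df)\cap T^*(X)$. Since $\mathcal O_N(1)$ is trivial on $T^*(X)$, we have $l_N=0$ near $D$, and then $l_M=-D$ there by (1). Only the term $j=0$ of (2) survives, and Proposition 1.1 gives
$$e(M,N)=\int D\cdot(-D)^{n-1}=\Gamma(df)\cdot T^*(X).$$
This is the first equality.

Since $T^*(X)$ is closed, $L$ has no singularity near $0$. So the same argument shows that $JM(X,L)\subset N$ is admissible with multiplicity zero. Put $N'=H_{d-1}(X)\oplus\mathcal O_X$. The pair $N\subset N'$ is admissible by the definition of $H_{d-1}(X)$. By Proposition 1.2, the two remaining pairs are admissible, and
$$e(M,N')=e(M,N)+e(N,N'),\qquad e(JM(X,L),N')=e(N,N').$$
Subtracting gives the second equality. ∎

We recover Gaffney's formula for the defect [5, Corollary 2.10].

**Corollary (2.3)** *With $f$ and $L$ as in the theorem, the defect of $f$ at the origin is*
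$$(-1)^d\Big(e\big(JM(X,f),H_{d-1}(X)\oplus\mathcal O_X\big)-e\big(JM(X,L),H_{d-1}(X)\oplus\mathcal O_X\big)\Big).$$

**Proof.** Substitute Theorem 2.2 into the expression $(-1)^d\,\Gamma(df)\cdot T^*(X)$ obtained in [2]. ∎

## 3. Further consequences and an example

The application in [5] to the index of a 1-form needs the theorem for forms that are not closed. For a holomorphic form $\omega=\sum\omega_i\,dx_i$ on $U$, let $\Gamma(\omega)$ be its graph, and let $JM(X,\omega)$ be the module generated by the elements $(\partial_iF,\omega_i)$.

**Theorem (3.1)** *If $\Gamma(\omega)$ meets $T^*(X)$ at most over the origin, then Theorem 2.2 holds with $\Gamma(\omega)$ and $JM(X,\omega)$ in place of $\Gamma(df)$ and $JM(X,f)$.*

**Proof.** The proofs of Lemma 2.1 and Theorem 2.2 use only that the coefficients $\partial_if$ are holomorphic. Replace them by the $\omega_i$. ∎

The proof also shows when the multiplicity of the pair can be computed as the colength of an ideal on the conormal space.

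**Corollary (3.2)** *Suppose $\Gamma(\omega)$ meets $T^*(X)$ exactly at $q=(0,\omega(0))$. Then*
$$e\big(JM(X,\omega),JM(X)\oplus\mathcal O_X\big)\le\dim_{\mathbf C}\mathcal O_{T^*(X),q}/(\xi_1-\omega_1,\dots,\xi_n-\omega_n),$$
*with equality if and only if $T^*(X)$ is Cohen–Macaulay at $q$.*

**Proof.** By Theorem 3.1 and the proof of Proposition 1.1, the left side is the Samuel multiplicity of the parameter ideal on the right. The multiplicity of a parameter ideal is at most its colength, with equality exactly when the ring is Cohen–Macaulay [12, Theorems 14.10 and 17.11]. ∎

We close with an example considered in [5, §3]. Let $X$ be the Whitney umbrella $z^2=x^2y$, parametrized by $(s,t^2,st)$, and let $f=y-z$. For $st\ne0$ the conormal vectors are the multiples of $(-2t^2,-s,2t)$. Solving for the parameters gives
$$t=-\xi_1/\xi_3,\qquad s=2\xi_1\xi_2/\xi_3^2.$$
So the part of $T^*(X)$ where $\xi_3\neq0$ is a graph over the $\xi$-space, and $\xi_1,\xi_2,\xi_3$ are coordinates on it. The ideal of $\Gamma(df)\cap T^*(X)$ is $(\xi_1,\ \xi_2-1,\ \xi_3+1)$, which is the maximal ideal of a point over the origin. Hence
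$$e\big(JM(X,f),JM(X)\oplus\mathcal O_X\big)=1.$$
This agrees with [5], where the multiplicities of $JM(X,f)$ and $JM(X,L)$ in $H_1(X)\oplus\mathcal O_X$ are computed separately and found to be $2$ and $1$.
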